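\documentclass{article}
\usepackage{amsmath,times}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The weights of a test configuration and the Okounkov body: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Witt Nystr\"om proved that the weights of a test configuration are asymptotically distributed according to a concave function on the Okounkov body. We give a short direct proof. It consists of one elementary observation on semigroups of lattice points, applied once, followed by dominated convergence. It does not use the theorem of Boucksom-Chen, the volume formula for Okounkov bodies, Khovanskii's theorem on finitely generated semigroups, or any form of Fekete's lemma.
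\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Okounkov bodies}

Let $L$ be an ample line bundle on a complex projective manifold $X$ of dimension $n$. A flag of subvarieties of $X$, or a system of local coordinates adapted to it, assigns to each nonzero section $s\in H^0(kL)$ a leading exponent $v(s)\in\mathbb{N}^n$. The closure of the set of all points $v(s)/k$ is the Okounkov body $\Delta(L)$. The construction goes back to Okounkov \cite{Ok}, and was developed by Lazarsfeld-Musta\c{t}\u{a} \cite{LM} and Kaveh-Khovanskii \cite{KK}. Its basic property is the volume formula
\begin{equation}\label{volume}
\lim_{k\to\infty}k^{-n}\dim H^0(kL)=\lambda(\Delta(L)),
\end{equation}
where $\lambda$ is Lebesgue measure on $\mathbb{R}^n$.

\subsection{Test configurations}

A test configuration $\mathcal{T}$, in the sense of Donaldson \cite{Don}, is a $\mathbb{C}^{\times}$-equivariant degeneration of $(X,L)$ to a polarized scheme $(X_0,L_0)$. The group $\mathbb{C}^{\times}$ acts on $H^0(kL_0)$. If $V_{k,\eta}$ is the subspace of weight $\eta$, the rescaled weights are recorded by the measure
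$$\tilde{\mu}(\mathcal{T},k):=\frac{1}{k^n}\sum_{\eta\in\mathbb{Z}}\dim V_{k,\eta}\,\delta_{\eta/k}.$$

\subsection{The concave transform of a test configuration}

Our aim is to reprove the main result of Witt Nystr\"om's article \cite{WN}, Theorem 1.1 there.

\begin{theorem}\label{main}
Let $\mathcal{T}$ be a test configuration for $L$. Its concave transform $G[\mathcal{T}]$ is a concave function on $\Delta(L)$, finite in the interior, and $\tilde{\mu}(\mathcal{T},k)$ converges weakly to $G[\mathcal{T}]_*d\lambda_{|\Delta(L)}$. That is, for every bounded continuous function $f$ on $\mathbb{R}$,
$$\lim_{k\to\infty}\int_{\mathbb{R}}f\,d\tilde{\mu}(\mathcal{T},k)=\int_{\Delta(L)^{\circ}}f(G[\mathcal{T}])\,d\lambda.$$
\end{theorem}

The function $G[\mathcal{T}]$ is the same as in \cite{WN} (Remark \ref{same}). The scheme underlying $\mathcal{T}$ need not be normal, and $X_0$ need not be reduced. We allow every choice of coordinates for which the statement can hold (Remark \ref{sharp}).

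In \cite{WN} the theorem is deduced from Theorem A of Boucksom-Chen \cite{BC}. They cut a filtered section ring into a one-parameter family of graded linear series, show that these contain ample series, apply the volume formula of \cite{LM} to each of them, and differentiate in the parameter. Versions for abstract semigroups are given by Chen-Maclean \cite{CM} and Chen-Moriwaki \cite{CMo}. One can instead use the multivariate Fekete lemma of \cite{WN2}, Theorem 1.2 (see also Boucksom's appendix to \cite{KMS}). Both routes rest on Khovanskii's theorem \cite{Kh} that a finitely generated semigroup contains a translate of its saturation, together with an approximation by finitely generated subsemigroups. The mere existence of the limit measure also follows from the polynomiality of the power sums of the weights \cite{BHJ}, but this does not identify the limit with $G[\mathcal{T}]_*d\lambda$.

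The proof given here makes two simplifications. First, no finitely generated subsemigroups are needed. A large lattice point in an interior direction of a semigroup is a multiple of \emph{one} element, plus a rounding error which is absorbed by a small multiple of one fixed element (Lemma \ref{fill}). Secondly, we treat the weight as one more coordinate and apply this lemma to a single semigroup in $\mathbb{Z}^{n+2}$. This gives at once the pointwise convergence to $G[\mathcal{T}]$ of step functions whose laws are the measures $\tilde{\mu}(\mathcal{T},k)$. The compactness of $\Delta(L)$ and the formula (\ref{volume}) come out of the argument instead of going into it.

Several ingredients are borrowed. The statement of Lemma \ref{fill} is a form of the approximation theorem of Kaveh-Khovanskii (\cite{KK}, Theorem 1.6), and Proposition \ref{limit} is essentially a case of the Fekete lemma of \cite{WN2}. Our contribution is their short proofs, which we have not found in the literature. Translated unit simplices in the semigroup appear in \cite{LM}, Lemma 2.2. The device of combining a high power of one section with a fixed auxiliary system appears in \cite{BC}, Lemma 1.6, and a related splitting is used in \cite{WN2}, Section 3. The region under the graph of the concave transform is considered in \cite{BC} and \cite{KMS}. Step functions on the Okounkov body are used in \cite{WN2}, and its boundedness is derived from the growth of $\dim H^0(kL)$ in \cite{KK}. The filtration of Section \ref{sectest} is that of \cite{WN}, presented through the Rees construction as in \cite{BHJ}.

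\subsection{Organization of the paper}

Section \ref{secok} contains the lemma on semigroups and the definition of $\Delta(L)$. Section \ref{sectest} recalls the filtration of a test configuration. Theorem \ref{main} is proved in Section \ref{secproof}.

From algebraic geometry we use the estimate $\dim H^0(kL)=O(k^n)$ and the following standard fact (\cite{Stacks}, Tag 0B5T). If $M$ is an ample line bundle on a scheme $Y$ proper over a noetherian ring $A$, then $\oplus_k H^0(Y,kM)$ is a finitely generated $A$-algebra, and $H^1(Y,kM)=0$ for large $k$. From convex geometry we use that a convex set in $\mathbb{R}^n$ has the same interior as its closure and has boundary of measure zero, and that a finite concave function on an open convex set is continuous.

\section{The Okounkov body of a line bundle}\label{secok}

Let $S\subseteq\mathbb{Z}^N$ be a semigroup containing $0$, and let $\Sigma(S)$ be the closed convex cone it spans. The set $\{cb: c\in\mathbb{Q}_{>0},\ b\in S\}$ is stable under sums and positive rational multiples, so it is dense in $\Sigma(S)$. We write $|\cdot|$ for the $\ell^1$-norm and $e_i$ for the standard basis vectors.

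\begin{lemma}\label{fill}
Suppose that $S$ generates $\mathbb{Z}^N$ as a group. If $\gamma_k\in\mathbb{Z}^N$ and $\gamma_k/k$ converges to an interior point $\xi$ of $\Sigma(S)$, then $\gamma_k\in S$ for all large $k$.
\end{lemma}

\begin{proof}
Write $e_i=b_i-b_i'$ with $b_i,b_i'\in S$, and put $a:=\sum_i(b_i+b_i')$. Then $a$ and all the $a\pm e_i$ lie in $S$. Adding $m$ of these elements we get
\begin{equation}\label{ball}
ma+\beta\in S\qquad\textrm{for all }\beta\in\mathbb{Z}^N\textrm{ with }|\beta|\leq m.
\end{equation}
Choose $\varepsilon>0$ with $\xi-\varepsilon a\in\Sigma(S)$, and then $b\in S$ and $c>0$ with $|\xi-\varepsilon a-cb|<\varepsilon$. Define $\beta_k\in\mathbb{Z}^N$ by
$$\gamma_k=\lfloor kc\rfloor b+\big(\lfloor k\varepsilon\rfloor a+\beta_k\big).$$
Since $|\beta_k|/k\to|\xi-\varepsilon a-cb|<\varepsilon$, we have $|\beta_k|\leq\lfloor k\varepsilon\rfloor$ for large $k$. By (\ref{ball}) both summands then lie in $S$.
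\end{proof}

Fix holomorphic coordinates $z_1,\dots,z_n$ centered at a point of $X$, and trivialize $L$ near that point. For a nonzero $s\in H^0(kL)$, let $v(s)\in\mathbb{N}^n$ be the lexicographically smallest exponent in the Taylor series of $s$. Then $v(ss')=v(s)+v(s')$, and $v(s/s'):=v(s)-v(s')$ defines $v$ on nonzero rational functions. We assume throughout that
\begin{equation}\label{onto}
v(\mathbb{C}(X)^{\times})=\mathbb{Z}^n.
\end{equation}
This holds whenever the coordinates are adapted to a flag of subvarieties, which is the setting of \cite{LM}: local algebraic equations for the successive members of the flag have values $e_1,\dots,e_n$. For a subspace $W\subseteq H^0(kL)$ we put $v(W):=\{v(s):0\neq s\in W\}$.

\begin{definition}
Let $\Gamma(L):=\{(\alpha,k): k\in\mathbb{N},\ \alpha\in v(H^0(kL))\}$, a semigroup in $\mathbb{Z}^{n+1}$. The Okounkov body of $L$ is the closed convex set
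$$\Delta(L):=\{x\in\mathbb{R}^n:(x,1)\in\Sigma(\Gamma(L))\}.$$
\end{definition}

By the description of $\Sigma$ above, the points $\alpha/k$ with $(\alpha,k)\in\Gamma(L)$ and $k\geq1$ are dense in $\Delta(L)$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] For any subspace $W\subseteq H^0(kL)$, the set $v(W)$ has $\dim W$ elements.
\item[(ii)] $\Gamma(L)$ generates $\mathbb{Z}^{n+1}$ as a group. In particular $\Delta(L)$ has nonempty interior.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Gaussian elimination on Taylor coefficients gives a basis of $W$ with distinct leading exponents. The leading exponent of any nonzero linear combination is one of these.

(ii) As $L$ is ample, every nonzero rational function is a quotient of two sections of some $kL$. By (\ref{onto}) the group generated by $\Gamma(L)$ thus contains $\mathbb{Z}^n\times\{0\}$. It also contains an element with last coordinate $1$, since $H^0(kL)\neq0$ for all large $k$.
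\end{proof}

\section{Test configurations}\label{sectest}

\begin{definition}
A test configuration $\mathcal{T}$ for $L$ is a flat projective morphism $t:\mathcal{X}\to\mathbb{C}$, together with a relatively ample line bundle $\mathcal{L}$ on $\mathcal{X}$, a $\mathbb{C}^{\times}$-action $\rho$ on $(\mathcal{X},\mathcal{L})$ covering multiplication on $\mathbb{C}$, and an identification of the fiber over $1$ with $(X,L)$. The fiber over $0$ is denoted by $(X_0,L_0)$.
\end{definition}

One may also allow the fiber over $1$ to be $(X,rL)$. As in \cite{WN}, we then rename $rL$ as $L$. The group acts on sections by $\sigma\mapsto\rho(\tau)\circ\sigma\circ\rho(\tau)^{-1}$, and $\sigma$ has weight $\eta$ if it is multiplied by $\tau^{\eta}$. In particular the function $t$ has weight $-1$.

The action identifies $\mathcal{X}\setminus X_0$ with $X\times\mathbb{C}^{\times}$, and $\mathcal{L}$ there with the pullback of $L$. Identifying a section of $kL$ with its invariant extension, we get the weight decomposition
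\begin{equation}\label{laurent}
H^0(\mathcal{X}\setminus X_0,k\mathcal{L})=\bigoplus_{\eta\in\mathbb{Z}}t^{-\eta}H^0(kL).
\end{equation}
Put $R_k:=H^0(\mathcal{X},k\mathcal{L})$. The space (\ref{laurent}) is the localization $R_k[t^{-1}]$, and by flatness $R_k$ injects into it. Being an invariant subspace, $R_k$ has the form
\begin{equation}\label{rees}
R_k=\bigoplus_{\eta\in\mathbb{Z}}t^{-\eta}\mathcal{F}_{\eta}H^0(kL),\qquad \mathcal{F}_{\eta}H^0(kL):=\{s\in H^0(kL):t^{-\eta}s\in R_k\}.
\end{equation}

\begin{lemma}\label{filt}
\begin{enumerate}
\item[(i)] The spaces $\mathcal{F}_{\eta}H^0(kL)$ decrease with $\eta$, and their union is $H^0(kL)$. Moreover $1\in\mathcal{F}_0H^0(\mathcal{O}_X)$, and
$$\mathcal{F}_{\eta}H^0(kL)\cdot\mathcal{F}_{\eta'}H^0(mL)\subseteq\mathcal{F}_{\eta+\eta'}H^0((k+m)L).$$
\item[(ii)] There is a constant $C$ such that $\mathcal{F}_{\eta}H^0(kL)=0$ whenever $\eta>Ck$.
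\item[(iii)] For large $k$ and all $\eta$ we have $V_{k,\eta}\cong\mathcal{F}_{\eta}H^0(kL)/\mathcal{F}_{\eta+1}H^0(kL)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This says that $\oplus_kR_k$ is a graded $\mathbb{C}[t]$-algebra and that $R_k[t^{-1}]$ is all of (\ref{laurent}).

(ii) This algebra is generated by finitely many nonzero elements $t^{-\eta_j}s_j$ with $s_j\in H^0(k_jL)$. If $k_j=0$ then $\eta_j\leq0$, since $t$ is not invertible on $\mathcal{X}$. So there is a $C$ with $\eta_j\leq Ck_j$ for all $j$, and this inequality passes to all monomials in $t$ and the generators.

(iii) Consider the exact sequence $0\to k\mathcal{L}\xrightarrow{\,t\,}k\mathcal{L}\to kL_0\to0$. For large $k$ we have $H^1(\mathcal{X},k\mathcal{L})=0$, so restriction is an equivariant isomorphism $R_k/tR_k\cong H^0(kL_0)$. Now take the part of weight $\eta$, using (\ref{rees}).
\end{proof}

\section{The concave transform of a test configuration}\label{secproof}

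We record leading exponent, weight and degree in the single set
$$S:=\{(\alpha,\eta,k):\alpha\in v(\mathcal{F}_{\eta}H^0(kL))\}\subseteq\mathbb{Z}^{n}\times\mathbb{Z}\times\mathbb{N}.$$
By Lemma \ref{filt}(i), $S$ is a semigroup which contains $0$ and $(0,-1,0)$, and forgetting $\eta$ maps it onto $\Gamma(L)$. Hence $S$ generates $\mathbb{Z}^{n+2}$, by Lemma \ref{basic}(ii).

\begin{definition}
For $k\geq1$, $\alpha\in\mathbb{Z}^n$ and $x\in\mathbb{R}^n$ let
$$G_k(\alpha):=\sup\{\eta:(\alpha,\eta,k)\in S\},\qquad G(x):=\sup\{y:(x,y,1)\in\Sigma(S)\},$$
where $\sup\emptyset=-\infty$. The concave transform $G[\mathcal{T}]$ is the restriction of $G$ to $\Delta(L)$.
\end{definition}

The function $G$ is concave because $\Sigma(S)$ is convex. The definitions and Lemma \ref{filt}(ii) give
\begin{equation}\label{upper}
G_k(\alpha)/k\leq G(\alpha/k)\qquad\textrm{and}\qquad G\leq C.
\end{equation}
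Also, $G_k(\alpha)$ is finite exactly when $(\alpha,k)\in\Gamma(L)$. So the convex set $\{G>-\infty\}$ contains a dense subset of $\Delta(L)$, and therefore contains $\Delta(L)^{\circ}$. Thus $G$ is finite and continuous on $\Delta(L)^{\circ}$.

\begin{proposition}\label{limit}
If $\alpha_k\in\mathbb{Z}^n$ and $\alpha_k/k\to x\in\Delta(L)^{\circ}$, then $G_k(\alpha_k)/k\to G(x)$.
\end{proposition}

\begin{proof}
By (\ref{upper}) and continuity, $\limsup G_k(\alpha_k)/k\leq G(x)$.

The set $\{(x',y,1):x'\in\Delta(L)^{\circ},\ y<G(x')\}$ is open in $\mathbb{R}^{n+1}\times\{1\}$, and it lies in $\Sigma(S)$ because $(0,-1,0)\in S$. Hence $(x,y,1)$ is an interior point of the cone $\Sigma(S)$ for every $y<G(x)$. By Lemma \ref{fill}, $(\alpha_k,\lfloor ky\rfloor,k)\in S$ for large $k$. So $\liminf G_k(\alpha_k)/k\geq y$, and we let $y$ increase to $G(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
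Define step functions on $\mathbb{R}^n$ by
$$g_k(x):=G_k(\lfloor kx\rfloor)/k,$$
taking the integer part of each coordinate. Extend $f$ by $f(-\infty):=0$.

We have $\{G_k\geq\eta\}=v(\mathcal{F}_{\eta}H^0(kL))$, and by Lemma \ref{basic}(i) this set has $\dim\mathcal{F}_{\eta}H^0(kL)$ elements. By Lemma \ref{filt}(iii), for large $k$ the function $G_k$ therefore takes each value $\eta\in\mathbb{Z}$ exactly $\dim V_{k,\eta}$ times. Each lattice point corresponds to a cube of volume $k^{-n}$, so
\begin{equation}\label{law}
\int_{\mathbb{R}}f\,d\tilde{\mu}(\mathcal{T},k)=\int_{\mathbb{R}^n}f(g_k)\,d\lambda.
\end{equation}

On $\Delta(L)^{\circ}$ we have $f(g_k)\to f(G)$ pointwise, by Proposition \ref{limit}. Furthermore $g_k(x)=-\infty$ unless $\lfloor kx\rfloor/k\in\Delta(L)$. So $f(g_k)\to0$ pointwise outside the closed set $\Delta(L)$, and all the functions $f(g_k)$ vanish outside $\Delta(L)+[0,1]^n$. The boundary of $\Delta(L)$ has measure zero. The theorem thus follows from (\ref{law}) by dominated convergence, once we know that $\Delta(L)$ is bounded.

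To see this, take $f=1$ on $\mathbb{R}$. The right-hand side of (\ref{law}) is then $k^{-n}\dim H^0(kL)$, and Fatou's lemma gives
$$\lambda(\Delta(L)^{\circ})\leq\liminf_{k\to\infty}k^{-n}\dim H^0(kL)<\infty.$$
A convex set of finite volume which contains a ball is bounded, since the convex hull of the ball and a distant point has large volume.
\end{proof}

The case $f=1$ of the theorem is the volume formula (\ref{volume}). We end with two remarks comparing our conventions with those of \cite{WN}. Neither is used in the proof.

\begin{remark}\label{same}
In \cite{WN} the concave transform is defined at the points $x=v(s)/m$, $s\in H^0(mL)$, as the supremum of $G_k(kx)/k$ over all $k$ with $(kx,k)\in\Gamma(L)$, and it is extended continuously to $\Delta(L)^{\circ}$. At such a point of $\Delta(L)^{\circ}$ the supremum equals $G(x)$, by (\ref{upper}) and Proposition \ref{limit}. So the two definitions agree on $\Delta(L)^{\circ}$.
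\end{remark}

\begin{remark}\label{sharp}
Condition (\ref{onto}) is left implicit in \cite{WN}, which relies on \cite{LM}. It can fail for transcendental coordinates. On $\mathbb{P}^2$, with affine coordinates $(u,w)$, take $z_1=w-e^u+1$ and $z_2=u$. No nonzero polynomial vanishes on $\{z_1=0\}$, so $\Delta(L)$ lies in a line.

Whenever (\ref{onto}) fails, so does the conclusion of Theorem \ref{main}. Indeed, let $\Lambda:=v(\mathbb{C}(X)^{\times})$. All the $v(s)$ lie in $\Lambda$, because every large multiple of $L$ has a section with $v=0$. If $\Lambda$ has rank less than $n$, then $\lambda(\Delta(L))=0$, while the mass of $\tilde{\mu}(\mathcal{T},k)$ tends to $L^n/n!>0$. If $\Lambda$ has finite index $d>1$, the proof above, carried out in a basis of $\Lambda$, shows that this mass tends to $\lambda(\Delta(L))/d$. In both cases the total masses disagree.
\end{remark}

\end{document}
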